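\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{corb}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Entropy and high energy minimal surfaces for Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On a fixed Riemann surface, the entropy of an $\SL(3,\R)$ Hitchin representation tends to zero as its cubic differential tends to infinity. We show that the analogue for $\SL(n,\R)$ is false when $n$ and the genus are large: the differentials $(q_3,\dots,q_n)$ can diverge while the entropy tends to its maximal value. In fact, they can diverge while the representation stays constant on a pair of pants. It follows that minimal surfaces for Hitchin representations are not uniformly quasi-isometrically embedded, even for fixed rank, genus and conformal structure.
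\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a closed Riemann surface of genus at least $2$, with canonical bundle $\mathcal K$ and fundamental group $\Gamma$, and let $X_n=\SL(n,\R)/\mathrm{SO}(n)$. A representation $\rho:\Gamma\to\SL(n,\R)$ is Fuchsian if it is a discrete and faithful representation into $\SL(2,\R)$ followed by the irreducible representation, and Hitchin if it can be deformed to a Fuchsian one. A Hitchin representation admits a unique equivariant harmonic map $\tilde S\to X_n$ \cite{C}. Hitchin \cite{Hi} showed that the coefficients $(q_2,\dots,q_n)$ of the characteristic polynomial of the associated Higgs field are global coordinates on the Hitchin component. The harmonic map is a conformal minimal immersion exactly when $q_2=0$. Thus each point $q$ of
\[
B_n(S)=\bigoplus_{j=3}^nH^0(S,\mathcal K^j)
\]
determines a Hitchin representation $\rho_q$, an equivariant minimal surface $f_q:\tilde S\to X_n$, and an induced metric $g_q$ on $S$. By Labourie \cite{L2}, every Hitchin representation arises in this way for some complex structure.

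A basic problem is to decide how much of the geometry of $\rho_q$ can be read from $q$, or from $g_q$. The first invariants to consider are the translation lengths $\ell_\rho(\gamma)=\inf_yd(y,\rho(\gamma)y)$ and the entropy
\[
\delta(\rho)=\limsup_{r\to\infty}\frac1r\log\#\{\gamma\in\Gamma:d(y,\rho(\gamma)y)\le r\}.
\]
Since $f_q$ does not increase distances, $\ell_{\rho_q}$ is at most the length spectrum of $g_q$, and $\delta(\rho_q)$ is at least the volume entropy of $g_q$. Can these inequalities be reversed, up to constants independent of $q$? In particular, does $\delta(\rho_q)$ tend to zero as $q\to\infty$? For $n=3$ the answers are yes. We prove that in general they are no.

\subsection{Conventions}
The energy of an equivariant map $f$ is $\int|df|^2dA$, without a factor $\frac12$. For $Z$ in the Teichm\"uller space $\mathcal T$ of $S$, we write $E(\rho,Z)$ for the least energy of a $\rho$-equivariant Lipschitz map $\tilde Z\to X_n$. A pair of pants $Y\subset S$ is always assumed to have essential and pairwise non-isotopic boundary curves. A multicurve is non-empty and carries positive real weights. It \emph{misses} $Y$ if it can be isotoped off $Y$, so components parallel to $\partial Y$ are allowed. Constants called $C$ may change from line to line.

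\subsection{Previous results on entropy}
Potrie and Sambarino \cite{PS} proved that $\delta(\rho)\le\delta_n$ for every Hitchin representation, where $\delta_n$ is the common entropy of the Fuchsian representations. Zhang \cite{Z} found sequences along which the entropy tends to $0$. Blayac, Hamenst\"adt, Marty and Monti \cite{BHMM} used grafting to find degenerating sequences with positive limiting entropy. These constructions do not prescribe the conformal structure of a minimal surface.

For $n=3$, the metric $g_q$ is comparable to the Blaschke metric of the associated convex projective surface. Benoist and Hulin \cite{BH} proved that the Blaschke metric is uniformly bi-Lipschitz to the Hilbert metric (see also \cite{T}). Hence $g_q$ determines $\ell_{\rho_q}$ and $\delta(\rho_q)$ up to a universal factor. Nie deduced the following, which he states for the entropy of the Hilbert metric.

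\begin{thm}[Nie \cite{N}]\label{nie}
For every $S$, $\delta(\rho_q)\to0$ as $q\to\infty$ in $B_3(S)$.
\end{thm}

For general $n$, Sanders \cite{Sa} bounded $\delta(\rho_q)$ below by the average of $\sqrt{-\kappa}$, where $\kappa$ is the curvature of $g_q$. So small entropy forces the minimal surface to be almost flat on average. Theorem \ref{nie} is a converse to this for $n=3$.

\subsection{High energy minimal surfaces}
Our first result says that in high rank, Theorem \ref{nie} fails by the largest margin that \cite{PS} allows.

\begin{thma}
In every sufficiently large genus there is a closed Riemann surface $S$ such that, for all sufficiently large $n$,
\[
\limsup_{q\to\infty,\ q\in B_n(S)}\delta(\rho_q)=\delta_n.
\]
\end{thma}

We deduce it from a more precise statement. One can prescribe both the conformal structure of the minimal surface and the representation on a pair of pants, and still send the area to infinity.

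\begin{thmb}
In every sufficiently large genus there are a closed Riemann surface $S$, a pair of pants $Y\subset S$ and an integer $n_0$ with the following property. For every $n\ge n_0$ and every Hitchin representation $\rho:\Gamma\to\SL(n,\R)$, the set
\[
\{q\in B_n(S):\rho_q|_{\pi_1(Y)}\text{ is conjugate to }\rho|_{\pi_1(Y)}\}
\]
is unbounded.
\end{thmb}

For even $n$, we take $\rho_q$ to be the lift from $\mathrm{PSL}(n,\R)$ that lies in the component of $\rho$.

\begin{corb}
Let $S$ and $n$ be as in Theorem B. For every $\epsilon>0$ there is $q\in B_n(S)$ such that
\begin{enumerate}
\item $g_q$ has systole greater than $1/\epsilon$ and volume entropy less than $\epsilon$, and
\item $\ell_{\rho_q}(\gamma)<\epsilon$ for some $\gamma\ne1$, and $\delta(\rho_q)>\delta_n-\epsilon$.
\end{enumerate}
The maps $f_q:(\tilde S,g_q)\to X_n$, $q\in B_n(S)$, are not quasi-isometric embeddings with uniform constants.
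\end{corb}

\begin{remark}
The thresholds for the genus and the rank are not effective, and we do not decide what happens for small $n\ge4$. We do not claim that our surfaces minimize area, or that our differentials lie on a ray.
\end{remark}

\subsection{Energy and extremal length}
Theorem B rests on two independent results. Let $Q(Z)=H^0(Z,\mathcal K^2)$. For a measured foliation $F$, let $q_Z(F)\in Q(Z)$ be the differential with horizontal foliation $F$ \cite{HM}, and let $\Ext_Z(F)=\int_Z|q_Z(F)|$ be the extremal length. A sum of extremal lengths is the energy function of an action on a product of trees. The first result says that Hitchin representations of high rank can imitate such an action without changing on $Y$.

\begin{thmc}
Let $Y\subset S$ be a pair of pants and let $F_1,\dots,F_N$ be multicurves that miss $Y$. Given $\epsilon>0$ and a finite set $\mathcal Z\subset\mathcal T$, there is $n_0$ such that the following holds. For every $n\ge n_0$ and every Hitchin representation $\rho:\Gamma\to\SL(n,\R)$, there is a continuous family of Hitchin representations $\rho^t$, $t\in[0,\infty)^N$, with $\rho^0=\rho$ and $\rho^t|_{\pi_1(Y)}=\rho|_{\pi_1(Y)}$, such that
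\[
\Big|E(\rho^t,Z)-\sum_{k=1}^Nt_k^2\Ext_Z(F_k)\Big|\le\epsilon|t|^2
\]
for all $Z\in\mathcal Z$ and all sufficiently large $|t|$.
\end{thmc}

The $F_k$ may cross one another. The second result provides a sum of this kind that has a critical point, although none of its terms sees $Y$.

\begin{thmd}
In every sufficiently large genus there are a closed Riemann surface $S$, a pair of pants $Y\subset S$ and multicurves $F_1,\dots,F_N$ missing $Y$ such that every element of $Q(S)$ is a non-negative linear combination of $q_S(F_1),\dots,q_S(F_N)$.
\end{thmd}

The strategy of solving a problem in a product of trees or a building, and then transferring it to a symmetric space at high energy, comes from the counterexamples to uniqueness of minimal surfaces in \cite{Ma}, \cite{MSS} and \cite{SS}. The family $\rho^t$ is a shear deformation of the type studied in \cite{FG} and \cite{BD}. Theorem D is proved by Runge approximation, whose use in constructing minimal surfaces goes back to \cite{JX}.

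\subsection{Outline of paper}
Section 2 contains the linear algebra. We construct $\rho^t$ in Section 3 and prove Theorem C in Section 4. Section 5, which can be read on its own, proves Theorem D. Theorems A and B and Corollary B are deduced in Section 6.

\section{Preliminaries on Euclidean norms}
Let $P_n$ be the space of Euclidean norms on $\R^n$. For $y,y'\in P_n$, choose a basis $(e_i)$ that is orthogonal for both, and let $\mu(y,y')\in\R^n$ list the numbers $\log(y'(e_i)/y(e_i))$ in decreasing order. With the distance $d(y,y')=|\mu(y,y')|$, $P_n$ is a $\mathrm{CAT}(0)$ symmetric space, and it splits $\SL(n,\R)$-equivariantly as $X_n\times\R$. For $g\in\SL(n,\R)$, let $\lambda(g)$ list the logarithms of the moduli of the eigenvalues in decreasing order.

\subsection{Almost orthogonal vectors in the Weyl chamber}
Fix $N$. For large $n$, put
\[
M=\lfloor(n/2)^{1/N}\rfloor,\qquad m_0=0,\qquad m_k=M^k\quad(1\le k\le N+1).
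\]
Then $2m_N\le n$, and $n/2m_N\to1$ as $n\to\infty$. For $1\le k\le N$, let
\[
v_k=\frac1{\sqrt{2m_k}}(\underbrace{1,\dots,1}_{m_k},0,\dots,0,\underbrace{-1,\dots,-1}_{m_k})\in\R^n.
\]
These vectors have decreasing entries, and $\langle v_k,v_l\rangle=M^{-|k-l|/2}$. Separating scales by blocks of rapidly growing size is a familiar device in Banach space theory.

A tangent vector to $X_n$ at $y$ is a traceless $y$-symmetric matrix $\xi$, with $|\xi|^2=\tr\xi^2$. Set $\|\xi\|_k=\max_V\tr(\xi V)$, where $V$ ranges over the $y$-symmetric matrices with spectrum $v_k$. Thus $\sqrt{2m_k}\,\|\xi\|_k$ is the sum of the $m_k$ largest eigenvalues of $\xi$ minus the sum of the $m_k$ smallest.

\begin{lem}\label{finsler}
\begin{enumerate}
\item If $g\in\SL(n,\R)$ is diagonalizable over $\R$, then every path in $X_n$ from $y$ to $gy$ has $\|\cdot\|_k$-length at least $\langle\lambda(g),v_k\rangle$.
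\item For a linear map $A:\R^2\to T_yX_n$ and unit vectors $e_1,\dots,e_N\in\R^2$,
\[
\sum_k\|Ae_k\|_k^2\le(1+NM^{-1/2})|A|^2.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Along a path with velocity $\xi$, the logarithm of the ratio of the norms of two fixed vectors in $\wedge^{m_k}\R^n$ changes at rate at most $\sqrt{2m_k}\,\|\xi\|_k$. Applying this to a top and a bottom eigenvector of $\wedge^{m_k}g$ gives (1).

For (2), let $V_k$ realize the maximum defining $\|Ae_k\|_k$, so that $\|Ae_k\|_k=\langle A,V_k\otimes e_k\rangle$. For $k<l$, $|\tr V_kV_l|$ is at most the trace norm of $V_k$ times the operator norm of $V_l$, hence at most $M^{-1/2}$. So the Gram matrix of the unit vectors $V_k\otimes e_k$ has norm at most $1+NM^{-1/2}$.
\end{proof}

\subsection{Comparing norms one scale at a time}\label{scales}
In this subsection $n$ runs through a sequence tending to infinity, and a number $R=R_n>0$ is given for each $n$. A \emph{point} means a sequence of points $y\in P_n$, and constants are independent of $n$.

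\begin{defn}
Two points \emph{agree at scale $k$}, written $y\sim_ky'$, if $|\log(y'/y)|\le CRm_{k+1}^{-1/2}$ on a subspace of codimension at most $Cm_{k-1}$. They are \emph{commensurate} if, for every $k=1,\dots,N$, we have $|\log(y'/y)|\le CRm_k^{-1/2}$ on a subspace of codimension at most $Cm_{k-1}$.
\end{defn}

These are equivalence relations, and they are preserved by sequences of linear isomorphisms. By the min-max principle, commensurability means that for each $k$, at most $Cm_{k-1}$ entries of $\mu(y,y')$ exceed $CRm_k^{-1/2}$ in absolute value.

\begin{lem}\label{patch}
If $y_1,\dots,y_N$ are commensurate, then there is a point $y$ with $y\sim_ky_k$ for every $k$.
\end{lem}
\begin{proof}
We define points $z_N,\dots,z_1$, all commensurate with the $y_k$, starting from $z_N=y_N$. Given $z_{k+1}$, choose a basis orthogonal for both $y_k$ and $z_{k+1}$. All but at most $Cm_k$ basis vectors satisfy $|\log(z_{k+1}/y_k)|\le CRm_{k+1}^{-1/2}$. Let $z_k$ be the norm with the same orthogonal basis that equals $z_{k+1}$ on these vectors and $y_k$ on the others. It is still commensurate with $y_k$. Moreover $|\log(z_k/y_k)|\le CRm_{k+1}^{-1/2}$ everywhere, and $z_k=z_{k+1}$ on a subspace of codimension at most $Cm_k$. Hence $y=z_1$ equals $z_k$ on a subspace of codimension at most $Cm_{k-1}$, and so $y\sim_ky_k$.
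\end{proof}

\begin{lem}\label{pyth}
Let $y,y'$ be points. Suppose that for each $k$ there are $y_k\sim_ky$ and $y_k'\sim_ky'$ with $\mu(y_k,y_k')=r_kv_k$, where $0\le r_k\le CR$. Then
\[
d(y,y')^2=\sum_kr_k^2+o(R^2).
\]
\end{lem}
\begin{proof}
Let $a=\mu(y,y')$. The min-max principle gives an integer $c\le Cm_{k-1}$ such that
\begin{equation}\label{interlace}
r_k(v_k)_{i+c}-CRm_{k+1}^{-1/2}\le a_i\le r_k(v_k)_{i-c}+CRm_{k+1}^{-1/2}\qquad(c<i\le n-c).
\end{equation}
Divide the indices $i\le\lceil n/2\rceil$ into the intervals $I_k=(2m_{k-1},2m_k]$ for $k<N$, and $I_N=(2m_{N-1},\lceil n/2\rceil]$. Then $|I_k|\le Cm_k$. For large $n$ we have $|a_i|\le CRm_k^{-1/2}$ on $I_k$. This follows from \eqref{interlace} at scale $k-1$ if $k\ge2$, and at scale $1$ if $k=1$. By \eqref{interlace} at scale $k$,
\[
a_i=r_k(v_k)_i+O(Rm_{k+1}^{-1/2})
\]
for all but $Cm_{k-1}$ indices in $I_k$. The exceptional indices and the error terms both have $\ell^2$ norm $O(RM^{-1/2})$. Hence $\sum_{i\in I_k}a_i^2=r_k^2/2+o(R^2)$. The other half of the indices is treated in the same way.
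\end{proof}

\section{Shearing away from a pair of pants}
In this section and the next, $Y$ and $F_1,\dots,F_N$ are as in Theorem C, and $\rho:\Gamma\to\SL(n,\R)$ is Hitchin. By \cite{L1}, for $\gamma\neq1$ the eigenvalues of $\rho(\gamma)$ are real and have distinct moduli. There is also an equivariant map $\xi=(\xi^1,\dots,\xi^n)$ from $\partial\Gamma$ to the space of full flags, which sends distinct points to transverse flags and the attracting point of $\gamma$ to the attracting flag of $\rho(\gamma)$.

\subsection{Triangles and trees}
Fix an auxiliary hyperbolic metric in which $\partial Y$ is geodesic. Cut $S-Y$ into ideal triangles whose spikes spiral toward $\partial Y$, and lift everything to $\tilde S$. A \emph{piece} is a lifted triangle or a lift of $Y$, and an \emph{edge} is a side of a lifted triangle. Let $\mathcal V\subset\partial\Gamma$ be the set of endpoints of lifts of components of $\partial Y$. Each $A\in\mathcal V$ is an endpoint of a boundary line of exactly one lift $Y_A$ of $Y$. All vertices of triangles lie in $\mathcal V$.

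Put $F_k$ in normal position with respect to the triangulation. Let $x_k(\Delta,A)\ge0$ be the total weight of the arcs of $\tilde F_k$ that cut off the corner $A$ of the triangle $\Delta$. Let $(T_k,d_k)$ be the metric tree dual to $\tilde F_k$, and let $\tau_kA\in T_k$ be the vertex corresponding to the region that contains $Y_A$. A lifted normal curve crosses each edge at most once. So for a side $AB$ of $\Delta$,
\begin{equation}\label{corner}
d_k(\tau_kA,\tau_kB)=x_k(\Delta,A)+x_k(\Delta,B).
\end{equation}
Each triangle thus gives a tripod in $T_k$, whose legs have the three corner weights as lengths. One recovers $T_k$ by gluing these tripods along the segments $[\tau_kA,\tau_kB]$ that correspond to common edges, and identifying the tips $\tau_kA$ and $\tau_kA'$ whenever $Y_A=Y_{A'}$.

For $t\in[0,\infty)^N$, define
\[
x(\Delta,A)=\sum_kt_k\,x_k(\Delta,A)\,v_k\in\R^n.
\]
From now on, \emph{bounded} means bounded independently of $t$. The bound may depend on $n$, on $\rho$ and on the pieces involved.

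\subsection{The deformation}
For distinct $A,B\in\partial\Gamma$ and $a$ in the span of the $v_k$, let $h_{AB}(a)\in\SL(n,\R)$ act by $e^{a_i}$ on the line $\xi^i(A)\cap\xi^{n-i+1}(B)$. Since $a_{n+1-i}=-a_i$, we have $h_{BA}(a)=h_{AB}(-a)$. Let $U_A$ be the group of unipotent elements that fix $\xi(A)$.

\begin{lem}\label{unip}
Let $B,B'\ne A$. The elements $h_{AB}(-a)h_{AB'}(a)$, for $a$ with decreasing entries, lie in a compact subset of $U_A$.
\end{lem}
\begin{proof}
Let $u\in U_A$ take $\xi(B)$ to $\xi(B')$. The element in question is
\[
\big(h_{AB}(-a)\,u\,h_{AB}(a)\big)u^{-1}.
\]
In a basis adapted to $(A,B)$, the conjugation multiplies the entry $u_{ij}$, $i<j$, by $e^{a_j-a_i}\le1$.
\end{proof}

For triangles $\Delta,\Delta'$ with a common side $AB$, put
\[
b(\Delta,\Delta')=h_{AB}\big(x(\Delta,A)-x(\Delta',A)\big).
\]
By \eqref{corner}, exchanging $A$ and $B$ does not change this element. The triangles in one component of the preimage of $S-Y$ are arranged in a tree, so $b$ extends multiplicatively to all pairs of them.

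\begin{lem}\label{glue}
Let $AB$ be a side of $\Delta$, and let $\gamma$ generate the stabilizer of $A$ in $\Gamma$. There is a unique $w\in U_A$ such that the element
\[
b(\Delta,Y_A):=h_{AB}(x(\Delta,A))\,w
\]
conjugates $\rho(\gamma)$ to $b(\Delta,\gamma\Delta)\rho(\gamma)$. The element $w$ is bounded and continuous in $t$.
\end{lem}
\begin{proof}
The condition reads $w\rho(\gamma)w^{-1}\rho(\gamma)^{-1}=\nu$, where
\[
\nu=h_{AB}(-x(\Delta,A))\,b(\Delta,\gamma\Delta)\,h_{A,\gamma B}(x(\gamma\Delta,A)).
\]
Expanding $b(\Delta,\gamma\Delta)$ writes $\nu$ as a product with one factor $h_{AB'}(-a)h_{AB''}(a)$ for each triangle $\Delta'=AB'B''$ between the edge $AB$ and its image under $\gamma$, where $a=x(\Delta',A)$. By Lemma \ref{unip}, $\nu$ is a bounded element of $U_A$. Since $\rho(\gamma)$ fixes $\xi(A)$ and has distinct eigenvalues, $w\mapsto w\rho(\gamma)w^{-1}\rho(\gamma)^{-1}$ is a homeomorphism of $U_A$: it can be inverted one superdiagonal at a time.
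\end{proof}

The coset $h_{AB}(x(\Delta,A))U_A$ does not depend on $B$, so neither does $b(\Delta,Y_A)$. Uniqueness also gives $b(\Delta,Y_A)=b(\Delta,\Delta')b(\Delta',Y_A)$ whenever $\Delta$ and $\Delta'$ share the vertex $A$. The lifts of $Y$ and the components of their complement are arranged in a tree. Hence $b$ extends to all pairs of pieces, with
\[
b(P,P')b(P',P'')=b(P,P''),\qquad b(\gamma P,\gamma P')=\rho(\gamma)b(P,P')\rho(\gamma)^{-1}.
\]
Let $Y_0$ be the lift of $Y$ stabilized by $\pi_1(Y)$, and define
\[
g_P=b(Y_0,P),\qquad\rho^t(\gamma)=g_{\gamma Y_0}\,\rho(\gamma).
\]
Then $\rho^t$ is a representation, and
\begin{equation}\label{equiv}
g_{\gamma P}=\rho^t(\gamma)\,g_P\,\rho(\gamma)^{-1}.
\end{equation}
It agrees with $\rho$ on $\pi_1(Y)$. It is continuous in $t$ and $\rho^0=\rho$, so it is Hitchin. On the stabilizer of $Y_A$ it is the conjugate of $\rho$ by $g_{Y_A}$. Its limit map therefore satisfies $\xi_t(A)=g_{Y_A}\xi(A)$ for all $A\in\mathcal V$.

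\section{Asymptotics of the energy}
We now prove Theorem C by bounding the energy from both sides.

\subsection{Lengths of curves}
Write $\alpha\gtrsim\alpha'$ if
\[
\alpha\ge\alpha'-C_1M^{-1/2}|t|-C_2,
\]
where $C_1$ is independent of $n$, $\rho$ and $t$, and $C_2$ is independent of $t$. Write $\alpha\approx\alpha'$ if this holds in both directions.

\begin{prop}\label{length}
For each $\gamma\in\Gamma$ and each $k$, $\langle\lambda(\rho^t(\gamma)),v_k\rangle\gtrsim t_k\,i(F_k,\gamma)$.
\end{prop}
\begin{proof}
We may assume $i(F_k,\gamma)>0$. Then the repelling point $\gamma^-\in\partial\Gamma$ is not in $\mathcal V$, and the axis of $\gamma$ crosses an edge. Write $m=m_k$ and $d(A,B)=d_k(\tau_kA,\tau_kB)$.

For $A\in\mathcal V$ and $j\in\{m,n-m\}$, fix a non-zero vector in $\wedge^j\xi^j(A)$, and let $A^j\in\wedge^j\xi_t^j(A)$ be its image under $g_{Y_A}$. For $A=\gamma^-$, choose any non-zero $A^j\in\wedge^j\xi^j_t(A)$. Define
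\[
L(A,B)=\frac1{\sqrt{2m}}\log\big(|A^m\wedge B^{n-m}|\,|B^m\wedge A^{n-m}|\big).
\]
Hitchin representations are positively ratioed \cite[Theorem 3.4]{MZ}. In our notation, this says that if $\{A,B\}$ separates $D$ from $D'$ in $\partial\Gamma$, then
\begin{equation}\label{ptolemy}
L(A,B)+L(D,D')\ge L(A,D')+L(B,D).
\end{equation}

Call distinct points $A,B\in\mathcal V$ \emph{adjacent} if $Y_A=Y_B$ or $AB$ is an edge. We claim that adjacent points satisfy
\begin{equation}\label{adjacent}
L(A,B)\approx t_k\,d(A,B).
\end{equation}
If $Y_A=Y_B$, then $L(A,B)$ does not depend on $t$ and $d(A,B)=0$. If $AB$ is a side of $\Delta$, then $g_{Y_A}=g_\Delta b(\Delta,Y_A)$. The element $b(\Delta,Y_A)$ scales both $\wedge^m\xi^m(A)$ and $\wedge^{n-m}\xi^{n-m}(A)$ by $\exp(\sqrt{m/2}\,\langle x(\Delta,A),v_k\rangle)$, and likewise for $B$. Hence $L(A,B)$ is a constant plus $\langle x(\Delta,A)+x(\Delta,B),v_k\rangle$, and \eqref{corner} gives \eqref{adjacent}.

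Let $\beta$ be a Busemann function on $T_k$ centred at the repelling end of $\gamma$, so that $\beta\circ\gamma=\beta+i(F_k,\gamma)$. Write $\beta(A)=\beta(\tau_kA)$ and put
\[
\psi(A)=L(A,\gamma^-)-t_k\beta(A).
\]
By \eqref{equiv}, $(\gamma A)^j$ is a multiple of $\rho^t(\gamma)A^j$, by a factor independent of $t$. Since $\xi_t(\gamma^-)$ is the repelling flag of $\rho^t(\gamma)$, we get
\begin{equation}\label{period}
\psi(\gamma A)-\psi(A)\approx\langle\lambda(\rho^t(\gamma)),v_k\rangle-t_k\,i(F_k,\gamma).
\end{equation}

Suppose that $\{A,B\}$ separates $D$ from $\gamma^-$, that $B$ is adjacent to both $A$ and $D$, and that
\begin{equation}\label{four}
\beta(D)\le\beta(A)+d(B,D)-d(A,B).
\end{equation}
Then \eqref{ptolemy} and \eqref{adjacent} give $\psi(D)\gtrsim\psi(A)$. We apply this while moving forward along the axis of $\gamma$. For an edge or boundary line $AB$, put $\psi(AB)=\min\{\psi(A),\psi(B)\}$.
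\begin{enumerate}
\item Suppose the axis enters a triangle $ABD$ through $AB$. By the four point condition in the tree $T_k$, \eqref{four} holds after possibly exchanging $A$ and $B$. So the exit side $e'$ satisfies $\psi(e')\gtrsim\psi(AB)$.
\item Suppose the axis enters a lift of $Y$ through the line $AB$. Just before, it crosses infinitely many edges that share one endpoint of this line, say $A$. Let $e$ be one of them, and let $e'$ be the exit line. For either endpoint $D$ of $e'$ we have $\tau_kA=\tau_kB=\tau_kD$, so \eqref{four} holds. Thus $\psi(e')\gtrsim\psi(A)\ge\psi(e)$.
\item Suppose the axis leaves a lift of $Y$ through the line $AB$. Just after, it crosses infinitely many edges that share one endpoint of this line, say $B$. Let $BD$ be one of them. As $\tau_kA=\tau_kB$ and $\beta$ is $1$-Lipschitz, \eqref{four} holds. Thus $\psi(BD)\gtrsim\psi(AB)$.
\end{enumerate}
Finitely many such steps, chosen independently of $n$, $\rho$ and $t$, lead from an edge $e$ crossed by the axis to $\gamma e$. So $\psi(\gamma e)\gtrsim\psi(e)$, and \eqref{period} finishes the proof.
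\end{proof}

\subsection{The lower bound}
Fix $Z\in\mathcal T$ and $\epsilon>0$, and write $\Phi(t)=\sum_kt_k^2\Ext_Z(F_k)$. The next proof is the length-area argument, as in \cite{Mi}, carried out for all the norms $\|\cdot\|_k$ at once.

\begin{prop}\label{lower}
For $n$ sufficiently large and every $\rho$, we have $E(\rho^t,Z)\ge\Phi(t)-\epsilon|t|^2$ once $|t|$ is large.
\end{prop}
\begin{proof}
By \cite{GM}, $\Ext_Z(F)$ is the supremum of $i(F,\gamma)^2/\Ext_Z(\gamma)$ over simple closed curves $\gamma$. Choose $\gamma_k$ that realizes this supremum for $F_k$ up to $\epsilon/2$. Take a conformally embedded flat cylinder in $Z$ with core $\gamma_k$ and modulus $1/\Ext_Z(\gamma_k)$. Let $e_k$ be a measurable unit vector field on $Z$ that is tangent to the circles of this cylinder. For a smooth $\rho^t$-equivariant map $f$, Lemma \ref{finsler}(1) and the Cauchy-Schwarz inequality give
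\[
\int_Z\|df(e_k)\|_k^2\,dA\ge\frac{\langle\lambda(\rho^t(\gamma_k)),v_k\rangle^2}{\Ext_Z(\gamma_k)}.
\]
Take $f$ harmonic and sum over $k$. By Lemma \ref{finsler}(2) and Proposition \ref{length},
\[
(1+NM^{-1/2})E(\rho^t,Z)\ge\Phi(t)-\tfrac\epsilon2|t|^2-C_1M^{-1/2}|t|^2-C_2|t|.
\]
The result follows, since $C_1$ is independent of $n$ and $\rho$, and $M\to\infty$ with $n$.
\end{proof}

\subsection{The upper bound}
We first assign norms to the points of $T_k$. For each edge $AB$, choose $o_{AB}=o_{BA}\in X_n$ for which the lines $\xi^i(A)\cap\xi^{n-i+1}(B)$ are orthogonal. We make this choice $\rho$-equivariantly and independently of $t$. An \emph{address} of $p\in T_k$ is a pair $(AB,s)$, where $AB$ is an oriented edge and $p$ lies on $[\tau_kA,\tau_kB]$ at distance $s$ from $\tau_kA$. Put
\[
y_k(AB,s)=g_\Delta\,h_{AB}\big(x(\Delta,A)-st_kv_k\big)\,o_{AB},
\]
where $\Delta$ is either of the triangles with side $AB$. This is $\rho^t$-equivariant by \eqref{equiv}, and
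\begin{equation}\label{along}
\mu\big(y_k(AB,s),y_k(AB,s')\big)=|s-s'|\,t_kv_k.
\end{equation}

By the description of $T_k$ as a union of tripods, any two addresses of one point are related by finitely many of the following moves.
\begin{enumerate}
\item[(a)] Reverse the orientation of $AB$. This translates $y_k$, inside a flat, by the vector $\pm\sum_{l\ne k}t_l\,d_l(\tau_lA,\tau_lB)v_l$.
\item[(b)] Replace $(AB,s)$ by $(AB',s)$, where $\Delta=ABB'$ is a triangle and $s\le x_k(\Delta,A)$. The vector $x(\Delta,A)-st_kv_k$ has decreasing entries, so $y_k$ moves a bounded distance by Lemma \ref{unip}.
\item[(c)] Replace $(AB,0)$ by $(A'B',0)$, where $Y_A=Y_{A'}$. By Lemma \ref{glue}, $y_k(AB,0)=g_{Y_A}w^{-1}o_{AB}$ with $w$ bounded, so again $y_k$ moves a bounded distance.
\end{enumerate}
Note that $y_k(AB,0)$ does not depend on $k$. So if we also allow changes of $s$, then any two of the norms $y_k(AB,s)$, for any values of $k$, are related by finitely many moves.

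\begin{prop}\label{upper}
For $n$ sufficiently large and every $\rho$, we have $E(\rho^t,Z)\le\Phi(t)+\epsilon|t|^2$ once $|t|$ is large.
\end{prop}
\begin{proof}
Collapsing the horizontal leaves of $q_Z(F_k)$ gives an equivariant map $\tilde Z\to T_k$ of energy $\Ext_Z(F_k)$. On each cylinder it is the height function. Replace the height by a smooth function of the height that is constant near both ends, at an arbitrarily small cost in energy. Take a smooth triangulation of $Z$, subdivide it repeatedly at midpoints, and interpolate affinely. We obtain a triangulation $\Sigma$ and equivariant maps $u_k:\tilde Z\to T_k$, of energy at most $\Ext_Z(F_k)+\epsilon/2$, that send each simplex affinely into a single closed edge of $T_k$.

Choose an address of $u_k(z)$ for every vertex $z$ of $\tilde\Sigma$, equivariantly. For each $1$-simplex $zz'$, the points $u_k(z)$ and $u_k(z')$ also have addresses $(AB,s)$ and $(AB,s')$ with the same $AB$. Fix sequences of moves (a)--(c) from the chosen addresses to these. For each $z$, fix also sequences of moves, now allowing changes of $s$, that relate the $N$ chosen addresses to each other. Modulo $\Gamma$, this is a finite list of moves, and it does not depend on $n$, $\rho$ or $t$.

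Suppose the proposition fails. Then for a sequence of $n$ tending to infinity, there are representations $\rho$ for which the inequality fails with $|t|$ arbitrarily large. For each such $n$, choose such a $t$ with $R=|t|$ so large that each move of type (b) or (c) in our list has displacement at most $Rm_{N+1}^{-1/2}$. We are now in the setting of Section \ref{scales}. All the listed moves preserve commensurability. The moves (a)--(c) for $T_k$ also preserve agreement at scale $k$. For (a), this is because the $v_l$ with $l<k$ are supported on $2m_{k-1}$ coordinates, while those with $l>k$ have entries of size at most $m_{k+1}^{-1/2}$.

Apply Lemma \ref{patch} to the norms given by the chosen addresses, at one vertex in each $\Gamma$-orbit, and extend equivariantly. This assigns a norm $y(z)\in P_n$ to each vertex $z$. By \eqref{along} and Lemma \ref{pyth}, every $1$-simplex $zz'$ satisfies
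\begin{equation}\label{sides}
d(y(z),y(z'))^2=\sum_kt_k^2\,d_k(u_k(z),u_k(z'))^2+o(R^2).
\end{equation}

Extend $y$ to the $1$-simplices by geodesics of constant speed. By Reshetnyak's theorem \cite{R}, a geodesic triangle in a $\mathrm{CAT}(0)$ space is filled by a $1$-Lipschitz map from its solid Euclidean comparison triangle. So $y$ extends to an equivariant Lipschitz map whose energy on each $2$-simplex is at most that of the affine map onto the comparison triangle. The energy of an affine map from this simplex to a Euclidean space is a linear function of the squared side lengths of the image, with coefficients that depend only on $\Sigma$ and $Z$. Comparing with the affine map $(t_1u_1,\dots,t_Nu_N)$ by means of \eqref{sides}, we find that $y$ has energy at most $\Phi(t)+\frac\epsilon2R^2+o(R^2)$. Projecting from $P_n$ to $X_n$ does not increase the energy. For large $n$, this contradicts the choice of $t$.
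\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Propositions \ref{lower} and \ref{upper} to each $Z\in\mathcal Z$.
\end{proof}

\section{Quadratic differentials that miss a pair of pants}
To prove Theorem D, we first work on $\Omega=\hat\C-\{p_1,p_2,p_3\}$, where $p_3=\infty$, and then pass to a closed surface. Let $Q(\Omega)$ be the space of all holomorphic quadratic differentials on $\Omega$, with the topology of locally uniform convergence. A \emph{core} is a compact set $K\subset\Omega$ obtained from $\hat\C$ by removing three smoothly bounded open discs with disjoint closures, one around each $p_i$. Let $Q(K)$ be the space of differentials $h\,dz^2$ holomorphic near $K$, with the norm $\|h\,dz^2\|_K=\sup_K|h|$. By Runge's theorem, $Q(\Omega)$ is dense in $Q(K)$.

\subsection{Closed trajectories}
\begin{defn}
A differential $q\in Q(K)$ is \emph{good on $K$} if it has closed regular horizontal trajectories $c_1,c_2,c_3$ in the interior of $K$, with $c_i$ separating $p_i$ from the other two punctures, such that the map
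\[
\Pi(q')=\Big(\im\oint_{c_i}\sqrt{q'}\Big)_{i=1,2,3}\in\R^3
\]
has surjective derivative at $q'=q$.
\end{defn}

The map $\Pi$ is defined and smooth near $q$ in the completion of $Q(K)$.

\begin{lem}\label{ift}
Let $q$ be good on $K$. Every $q'\in Q(K)$ close enough to $q$ with $\Pi(q')=0$ is good on $K$. Moreover, any dense subspace of $Q(K)$ contains a real $3$-dimensional subspace $W$ on which $d_q\Pi$ is an isomorphism. For every $q'$ close enough to $q$, there is then $w\in W$ with $\|w\|_K\le C\|q'-q\|_K$ such that $q'+w$ is good on $K$.
\end{lem}
\begin{proof}
If $\Pi(q')=0$, then $\im\int\sqrt{q'}$ is single valued on a fixed thin cylinder of $q$ around $c_i$, and it is $C^1$-close to the height function. So it has a closed regular level curve near $c_i$. Surjectivity of the derivative is an open condition, so $q'$ is good. The remaining claims follow from density and the implicit function theorem.
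\end{proof}

Our basic example is
\[
q_0=\frac{\zeta\,d\zeta^2}{(1+\zeta^3)^2},
\]
where $\zeta$ is a M\"obius coordinate in which the $p_i$ are the cube roots of $-1$. Its critical graph $\Theta=\{\zeta^3\in[0,\infty]\}$ has two vertices and three edges. The component $D_i$ of $\hat\C-\Theta$ that contains $p_i$ is foliated by closed trajectories around $p_i$.

Call a map $\varphi$ \emph{admissible} if it is a holomorphic embedding of a neighbourhood of $\Theta$ into $\Omega$ that is homotopic to the inclusion. Let $K$ be the image under $\varphi$ of a thin closed neighbourhood of $\Theta$ bounded by trajectories. Then $K$ is a core, and $\varphi_*q_0$ is good on $K$. Indeed, the three periods of $q_0$ can be varied freely among differentials with double poles at the $p_i$, and we can push these variations forward by $\varphi$.

\subsection{A density theorem}
Let $\mathcal G\subset Q(\Omega)$ be the set of differentials that are good on some core.

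\begin{prop}\label{dense}
The non-negative linear combinations of elements of $\mathcal G$ are dense in $Q(\Omega)$.
\end{prop}
\begin{proof}
By the Hahn-Banach theorem, it suffices to show that a continuous complex linear functional $\Lambda$ on $Q(\Omega)$ with $\re\Lambda\ge0$ on $\mathcal G$ must vanish.

Let $\varphi$ be admissible, with core $K$ as above. Apply Lemma \ref{ift} with $W\subset Q(\Omega)$. Every $q\in Q(\Omega)$ that is close enough to $\varphi_*q_0$ on $K$ then satisfies
\begin{equation}\label{almostpos}
\re\Lambda(q)\ge-C\|q-\varphi_*q_0\|_K.
\end{equation}
Such $q$ exist by Runge's theorem. So $\re\Lambda$ is bounded below on a $\|\cdot\|_K$-ball in $Q(\Omega)$, and hence $\Lambda$ is continuous for $\|\cdot\|_K$. We can therefore write $\Lambda(h\,dz^2)=\int h\,d\nu$ for a complex measure $\nu$ on $K$.

The Cauchy transform $z\mapsto\int(z-z')^{-1}d\nu(z')$ is holomorphic on $\hat\C-K$. Its Taylor coefficients at $p_i$ are determined by $\Lambda$, so its germ $\chi_i$ at $p_i$ does not depend on $\varphi$, $K$ or $\nu$. In a M\"obius coordinate centred at $p_i$, the domain $D_i$ is a convex lens. Taking $\varphi$ to be a slight dilation in this coordinate, and $K$ thin, we see that $\chi_i$ extends holomorphically to a neighbourhood of $\overline{D_i}$. Now take $\varphi$ to be the identity. Cauchy's formula gives
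\begin{equation}\label{cauchy}
\Lambda(h\,dz^2)=-\frac1{2\pi\sqrt{-1}}\sum_i\oint_{\partial D_i}h\chi_i\,dz=\sum_e\int_eh\,\chi_e\,dz.
\end{equation}
Here $e$ runs over the edges of $\Theta$, and $\chi_e$ is a constant multiple of the difference of the two adjacent functions $\chi_i$. It is holomorphic near $e$.

If $\varphi$ is admissible and uniformly close to the identity on $\Theta$, we may move the contours in \eqref{cauchy} to $\varphi(\Theta)$. Let $h\,dz^2$ tend to $\varphi_*q_0$ and use \eqref{almostpos}. If $z_e(s)$ parametrizes $e$ so that $q_0=ds^2$, and $c_e=\varphi\circ z_e$, we get
\begin{equation}\label{keyineq}
\sum_e\int\re\frac{\chi_e(c_e(s))}{c_e'(s)}\,ds\ge0.
\end{equation}

We claim that \eqref{keyineq} also holds for every $C^1$ embedding $\varphi:\Theta\to\Omega$ that is uniformly close to the identity and equal to it near the vertices. The derivative $d\varphi/dz$ along $\Theta$ is a continuous function on a compact set of area zero. By the Hartogs-Rosenthal theorem and Runge's theorem, it is a uniform limit of rational functions with poles at the $p_i$. Their periods on $\Theta$ tend to zero, and can be removed by adding small multiples of $(z-p_1)^{-1}$ and $(z-p_2)^{-1}$. Suitable primitives then converge to $\varphi$ in $C^1(\Theta)$. They are eventually injective on $\Theta$ with non-zero derivative, hence admissible. Passing to the limit proves the claim.

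Suppose now that $\chi_e(z_0)\ne0$ at an interior point $z_0$ of an edge $e$. Modify $e$ inside a small disc around $z_0$, so that it remains a smooth embedded arc and passes through $z_0$ in the direction $-\chi_e(z_0)$. On a subarc $J$ around $z_0$, the integrand in \eqref{keyineq} is at most $-c/|c_e'(s)|$, with $c>0$ independent of the parametrization. Parametrize the modified part so that a fixed amount of time is spent in $J$ at speed at most $\eta$, while the speed outside $J$ stays bounded below. As $\eta\to0$, the left side of \eqref{keyineq} tends to $-\infty$. This contradiction shows that every $\chi_e$ vanishes, and then $\Lambda=0$ by \eqref{cauchy}.
\end{proof}

\subsection{Passing to a closed surface}
\begin{proof}[Proof of Theorem D]
Fix a core $K_0$ on which $q_0$ is good, with $\Pi$ and $W\subset Q(\Omega)$ as in Lemma \ref{ift}. Let $\sigma\subset W$ be a small simplex with barycentre $0$ and vertices $w_0,\dots,w_3$. The map $w\mapsto\Pi(q_0+w)$ on $\sigma$ has degree $\pm1$ about $0$. So there is $\eta>0$ such that every continuous map $\sigma\to Q(K_0)$ within $\eta$ of $w\mapsto q_0+w$ has a good differential in its image.

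By Proposition \ref{dense}, there are $\theta_1,\dots,\theta_r\in\mathcal G$ and non-negative combinations $\omega_0,\dots,\omega_3$ of them such that
\begin{equation}\label{opposite}
\|\omega_j+q_0+w_j\|_{K_0}<\eta/2.
\end{equation}
Choose a core $K\supset K_0$ on which all the $\theta_l$ are good. Let $\mathcal R\subset Q(K)$ consist of the meromorphic quadratic differentials on $\hat\C$ whose poles are simple and lie outside $K$. This subspace is dense. Indeed, given $h\,dz^2$, choose distinct $b_1,b_2,b_3\in\C-K$. Approximate $h\prod(z-b_i)$ on $K$ by Riemann sums of a Cauchy integral whose contour avoids the $b_i$, and divide by $\prod(z-b_i)$. By Lemma \ref{ift}, we may thus perturb the $\theta_l$ so that they lie in $\mathcal R$ and are still good on $K$, and \eqref{opposite} still holds.

Let $S$ be the double cover of $\hat\C$ branched over a finite subset of $\hat\C-K$ that contains all poles of the $\theta_l$ and has a positive even number of points in each of the three discs. Every sufficiently large genus occurs. The core $K$ lifts biholomorphically to a subsurface $Y\subset S$ with connected complement, so $Y$ is a pair of pants in our sense. The $\theta_l$ lift to elements of $Q(S)$. We identify $Y$ with $K$.

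Let $\mathcal G_S\subset Q(S)$ be the set of differentials that have closed horizontal trajectories isotopic to each component of $\partial Y$. It contains the $\theta_l$. Let $q\in Q(S)$ satisfy $\|q\|_{K_0}<\eta/2$. By \eqref{opposite}, the affine map on $\sigma$ with $w_j\mapsto q-\omega_j$ is within $\eta$ of $w\mapsto q_0+w$. Hence $q-\omega\in\mathcal G_S$ for some convex combination $\omega$ of the $\omega_j$. So $q=(q-\omega)+\omega$ is a non-negative combination of elements of $\mathcal G_S$. By scaling, $\mathcal G_S$ positively spans $Q(S)$, and then so does a finite subset.

The horizontal measured lamination of an element of $\mathcal G_S$ has zero intersection with $\partial Y$. The interior of a pair of pants carries no measured lamination, so this lamination is a limit of multicurves that miss $Y$. The map $F\mapsto q_S(F)$ is a homeomorphism \cite{HM}, and positive spanning is an open condition on finite families. This gives the required multicurves.
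\end{proof}

\section{Minimal surfaces and entropy}
\subsection{Proof of Theorem B}
Let $S$, $Y$ and $F_1,\dots,F_N$ be given by Theorem D. For $s\in\R^N$, put
\[
\Phi_s(Z)=\sum_ks_k\Ext_Z(F_k).
\]
By \cite{GM}, $\Ext_Z(F)$ is a $C^1$ function of $Z$, and under $T_Z^*\mathcal T=Q(Z)$ its differential is a fixed non-zero multiple of $q_Z(F)$. By Theorem D, the linear map $G(s)=d_S\Phi_s$ is therefore onto $T_S^*\mathcal T$. Writing $-\sum_kq_S(F_k)$ as a non-negative combination of the $q_S(F_k)$, we also see that $G$ vanishes at a point $s^0\in(0,\infty)^N$. Choose an affine subspace through $s^0$ on which $G$ is bijective, and a closed ball $\mathcal B\subset(0,\infty)^N$ in it, centred at $s^0$. Then $|G|\ge c>0$ on $\partial\mathcal B$.

Fix local coordinates $x\mapsto Z_x$ on $\mathcal T$ with $Z_0=S$, represented by a smooth family of conformal structures. Let $\rho'$ be a Hitchin representation of any rank, and let $f$ be its harmonic map on $\tilde S$. The energy of the fixed map $f$ with respect to $Z_x$ is a smooth function of $x$. Its differential $H(\rho')$ at $0$ is a non-zero multiple of the Hopf differential of $f$. Its second derivatives are bounded by a constant times $E(\rho',S)$. Hence, for small $x$,
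\begin{equation}\label{semiconcave}
E(\rho',Z_x)\le E(\rho',S)+H(\rho')x+C|x|^2E(\rho',S),
\end{equation}
where $C$ does not depend on $\rho'$ or on the rank.

Let $\eta,\epsilon\in(0,1)$ be small. Apply Theorem C with this $\epsilon$, taking for $\mathcal Z$ the point $S$ together with the points $Z_x$ for which $x$ is $\pm\eta$ times a coordinate vector. This gives $n_0$. Let $n\ge n_0$ and $\rho$ be given. For $s\in\mathcal B$ and large $R$, put $\rho_{R,s}=\rho^t$, where $t_k=R\sqrt{s_k}$. By \eqref{semiconcave} and Theorem C, each of the chosen $x$ satisfies
\[
R^{-2}H(\rho_{R,s})x\ge\Phi_s(Z_x)-\Phi_s(S)-C\epsilon-C\eta^2.
\]
Using both signs of $x$, we obtain
\[
|R^{-2}H(\rho_{R,s})-G(s)|\le\alpha(\eta)+C\epsilon/\eta\qquad(s\in\mathcal B),
\]
where $\alpha(\eta)\to0$ as $\eta\to0$, and neither $\alpha$ nor $C$ depends on $n$ or $\rho$. We now fix $\eta$, and then $\epsilon$, so that the right side is less than $c$. We also require that $\epsilon\sum_ks_k\le\Phi_s(S)/2$ on $\mathcal B$.

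The map $s\mapsto H(\rho_{R,s})$ is continuous, because the Hopf differential is a multiple of Hitchin's coordinate $q_2$. On $\partial\mathcal B$ it is homotopic to $G$ through nowhere vanishing maps. It therefore vanishes at some $s(R)\in\mathcal B$. Thus $\rho_{R,s(R)}$ is conjugate to $\rho_{q(R)}$ for some $q(R)\in B_n(S)$, and it equals $\rho$ on $\pi_1(Y)$. Its energy at $S$ is at least $R^2\min_{\mathcal B}\Phi_s(S)/2$. The energy is continuous on $B_n(S)$, so $q(R)\to\infty$ as $R\to\infty$. \qed

\subsection{Induced metrics}
Let $d_S$ be the hyperbolic distance on $\tilde S$, and let $\iota$ be the injectivity radius of $S$. For $q\in B_n(S)$, put $\|q\|=\max_j\sup_S|q_j|^{1/j}$, with norms taken in the hyperbolic metric. The following estimate is standard.

\begin{lem}\label{metric}
There is $c=c(S,n)>0$ such that $d_{g_q}(z,z')\ge c\|q\|\lfloor d_S(z,z')/\iota\rfloor$ for all $q\in B_n(S)$ and $z,z'\in\tilde S$.
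\end{lem}
\begin{proof}
The conformal factor of $g_q$ is a constant times the squared norm of the Higgs field, so it is at least $c|q_j|^{2/j}$ for each $j$. Assume $q\neq0$ and choose $j$ that realizes $\|q\|$. Then $q_j$ has at most $n|\chi(S)|$ zeros. Put $r=\iota/(4n|\chi(S)|)$. By compactness of the unit sphere in $H^0(S,\mathcal K^j)$, we have $|q_j|^{1/j}\ge c\|q\|$ outside the discs of radius $r$ about these zeros. The diameters of these discs add up to at most $\iota/2$. So a path that reaches distance $\iota$ from its starting point has length at least $\iota/2$ outside them. Any path from $z$ to $z'$ contains $\lfloor d_S(z,z')/\iota\rfloor$ consecutive subpaths of this kind.
\end{proof}

In particular, the systole of $g_q$ is at least $c\|q\|$, and its volume entropy is at most $C/\|q\|$.

\subsection{Proofs of Theorem A and Corollary B}
Let $S$, $Y$ and $n\ge n_0$ be as in Theorem B, and let $\epsilon>0$. Consider hyperbolic structures on the underlying surface in which the three components of $\partial Y$ have length tending to zero. The Fuchsian groups of $Y$ converge algebraically to the lattice of the thrice punctured sphere. For these groups, the critical exponent is the Hausdorff dimension of the limit set \cite{Su}, which is lower semicontinuous under algebraic convergence \cite{BJ}. So their critical exponents tend to $1$.

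The irreducible representation embeds the hyperbolic plane in $X_n$ as a totally geodesic subspace, scaling distances by $1/\delta_n$. Hence there is a Fuchsian $\rho:\Gamma\to\SL(n,\R)$ such that $\rho|_{\pi_1(Y)}$ has entropy greater than $\delta_n-\epsilon$, and $\ell_\rho(\gamma)<\epsilon$ for a boundary curve $\gamma$ of $Y$.

By Theorem B, there are arbitrarily large $q\in B_n(S)$ for which $\rho_q$ is conjugate to $\rho$ on $\pi_1(Y)$. For all of them,
\[
\delta(\rho_q)>\delta_n-\epsilon\qquad\text{and}\qquad\ell_{\rho_q}(\gamma)<\epsilon.
\]
Together with the bound $\delta\le\delta_n$ of \cite{PS}, this proves Theorem A. Together with Lemma \ref{metric}, it proves (1) and (2) of Corollary B.

Finally, suppose that all the $f_q$ were quasi-isometric embeddings with the same multiplicative constant. Applying Lemma \ref{metric} to $z$ and $\gamma^jz$, and letting $j\to\infty$, would give $\ell_{\rho_q}(\gamma)\ge c'\|q\|$ with $c'>0$ independent of $q$. This fails for the differentials just constructed. \qed

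\end{document}
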